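\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A functional limit theorem for once-reinforced random walks on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A particle walks on $\mz\times\Gamma$, where $\Gamma$ is a finite connected graph. An edge has weight $1$ until the particle crosses it and weight $1+\delta$ afterwards. We show that, whenever this walk is recurrent, its mean restoring drift per level has a limit $\rho\geq-1$, and that for $\rho>-1$ the diffusively scaled position converges to a Brownian motion perturbed at its extrema with parameter $-\rho$. The hypotheses are verified for the two-row ladder with any $\delta>0$, and for every $\Gamma$ when $\delta$ is small or $\delta\geq 320|\Gamma|^9$. For large $\delta$, recurrence was previously known under the condition $\delta\geq C|\Gamma|^{40}$. We also prove that $\rho/\delta$ tends, as $\delta\to\infty$, to $|\Gamma|$ times the time constant of exponential first-passage percolation, and that for $\rho\geq0$ the fluctuation exponent in the shape theorem is $1/(1+\rho)$. This settles three questions of Kious, Schapira and Singh.
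\end{abstract}

\section{Introduction and main results}

The symbol $\Rightarrow$ stands for weak convergence in $D[0,\infty)$ with the $J_1$-topology, and $u^\pm:=\max(\pm u,0)$. Let $\Gamma$ be a finite connected simple graph with $q$ vertices, one of which is called $o$, and put $\kappa:=q+|E(\Gamma)|$. In the product graph $\mz\times\Gamma$ the set $\{x\}\times\Gamma$ is called {\it level} $x$. Edges inside a level are {\it vertical} and the other edges are {\it horizontal}. If $X(n)$ is the level of a simple random walk on this cylinder, then
\begin{equation}\label{donsker}
n^{-1/2}X([n\cdot])\ \Rightarrow\ \sigma B,\qquad \sigma^2:=q/\kappa,
\end{equation}
where $B$ is a standard Brownian motion. We determine what becomes of \eqref{donsker} when the walk is once-reinforced.

Fix $\delta>0$ and put $a:=1+\delta$. An edge is {\it fresh}, and has weight $1$, until it is crossed in either direction. From then on it is {\it reinforced} and has weight $a$. The once-reinforced random walk $Z(n)=(X(n),Y(n))$ starts at $(0,o)$ with all edges fresh. At each step it chooses an incident edge with probability proportional to the current weight. Its natural filtration is $(\cF_n)$. The walk is called {\it recurrent} if almost surely it visits every vertex infinitely often. Set
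$$
S^\pm(n):=\max_{k\leq n}X^\pm(k),\qquad R(n):=S^+(n)+S^-(n).
$$
Consider those edges between levels $x$ and $x+1$ which have been crossed by time $n$. Let $D_x(n)$ be the number of them first crossed to the right minus the number first crossed to the left, and let $D_x:=\lim_{n\to\infty}D_x(n)$.

For $\alpha<1$, a {\it Brownian motion perturbed at its extrema} with parameter $\alpha$ is the continuous process $W_\alpha$ which starts at zero and solves
\begin{equation}\label{bmpe}
W_\alpha(t)=B(t)+\alpha\max_{s\leq t}W_\alpha(s)+\alpha\min_{s\leq t}W_\alpha(s),\quad t\geq 0
\end{equation}
(see Proposition \ref{unique}).

\begin{thm}\label{main}
Suppose that the walk is recurrent. Then the limit
$$
\rho:=\delta\lim_{x\to+\infty}\me D_x
$$
exists, $\rho\geq-1$, and $\delta x^{-1}(D_0+\ldots+D_{x-1})\to\rho$ almost surely. If $\rho>-1$, then
$$
n^{-1/2}X([n\cdot])\ \Rightarrow\ \sigma W_{-\rho},\quad n\to\infty.
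$$
If $\rho=-1$, then the sequence $(n^{-1/2}R(n))$ is not tight.
\end{thm}

The second theorem gives explicit conditions under which this convergence holds, and describes $\rho$ for large $\delta$. Attach independent exponential passage times of mean one to the edges of $\mz\times\Gamma$. Let $\mu$ be the time constant, that is, the limit as $x\to\infty$ of $x^{-1}$ times the expected first-passage time from level $0$ to level $x$.

\begin{thm}\label{regimes}
{\rm (a)} If $\delta(q-2)<1$, then the walk is recurrent and $\rho>-1$.

\noindent {\rm (b)} If $\delta\geq 320q^5\kappa^2$, then the walk is recurrent and $\rho\geq\delta/2$.

\noindent {\rm (c)} $\lim_{\delta\to\infty}\rho/\delta=q\mu$. Here $q\mu\geq1$, with equality only for $q=1$.
\end{thm}

The third theorem measures how far the trace of the walk is from a full piece of the cylinder. Let $\ell(n)$ be the largest value of $v-u$ such that all edges with both ends in levels $u,\ldots,v$ have been crossed by time $n$ (zero if there is no such pair). Put $H(n):=R(n)-\ell(n)$.

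\begin{thm}\label{shape}
If $q\geq2$ and the walk is recurrent, then almost surely
$$
\limsup_{n\to\infty}\frac{\log H(n)}{\log R(n)}=\frac{1}{1+\rho^+}.
$$
\end{thm}

\begin{rem}
Part (a) of Theorem \ref{regimes} covers the ladder $\mz\times\{0,1\}$ for all $\delta>0$. Since $\kappa\leq q^2$, part (b) applies to every $\Gamma$ when $\delta\geq320q^9$. For the strip $\mz\times\{1,\ldots,q\}$ it applies when $\delta\geq1280q^7$. We do not decide recurrence for the values of $\delta$ between the ranges (a) and (b).
\end{rem}

\begin{rem}\label{questions}
In a remark following their shape theorem, Kious, Schapira and Singh \cite[Section 1.2]{KSS} raise three questions. They single out the existence of $\rho$ as the main issue, they suspect that $\rho\sim c\delta$ for some $c\geq1$, and they predict fluctuations of order $n^{(1+o(1))/\rho}$ for a trace of size $n$. Theorems \ref{main} and \ref{regimes}(c) answer the first two affirmatively and identify $c$. Theorem \ref{shape} gives the exact exponent, which agrees with the predicted one to first order as $\delta\to\infty$.
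\end{rem}

Let us place these results in the literature. The model is due to Davis \cite{Davis90}, who proved convergence to a perturbed Brownian motion on $\mz$ in \cite{Davis96}. In that case $D_x=1$ for all $x\geq0$, so $\rho=\delta$. On a graph with cycles the $D_x$ are random and dependent, and the walk leaves fresh edges behind. Sellke \cite{Sellke} proved recurrence on strips for $\delta(q-2)<1$, and the recurrence statement in Theorem \ref{regimes}(a) is essentially his. Building on unpublished work of Vervoort \cite{Vervoort}, the paper \cite{KSS} establishes recurrence for $\delta\geq Cq^{40}$ and, in the same range, the upper bound $\delta^{-1/8}$ for the exponent in Theorem \ref{shape}. We know of no earlier scaling limit on a cylinder with $q\geq2$. On $\mz^d$ in high dimensions and for small $\delta$, Elboim and Kozma \cite{EK} obtain an ordinary Brownian limit. Perturbed Brownian motions also arise from excited walks \cite{Dolgopyat,DK} and from other self-interacting walks on $\mz$ \cite{KMP}. Our passage from a law of large numbers for the drift to equation \eqref{bmpe} follows the pattern of \cite{Dolgopyat,DK}.

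The plan of the proof comes from the work of Iksanov and Pilipenko \cite{IP} on walks perturbed on a fixed finite membrane. They split each of $X^+$ and $X^-$ into a martingale and a term accumulated at the membrane. They find the ratio of the accumulated terms from a strong law for the chain of visits to the membrane, and then appeal to a martingale characterization of the limit. In our setting the membrane is the set of vertices incident with a fresh edge. It moves with the walk and has infinitely many possible shapes, so the main task is to replace the ergodic theorem for a finite chain. Section \ref{decomp} contains the decomposition and Section \ref{analysis} the strong law. Theorems \ref{regimes} and \ref{shape} are proved in Sections \ref{sec_regimes} and \ref{sec_shape}. Three technical lemmas are left to the Appendix.

\section{Proof of Theorem \ref{main}}

Put $T_x:=\inf\{n\geq 0: X(n)=x\}$. The {\it slab} $K_x$ consists of the vertical edges of level $x$ and the horizontal edges between levels $x$ and $x+1$. It has $\kappa$ edges, and it is {\it complete} once all of them have been crossed. Constants may depend on $\Gamma$ and $\delta$ unless they are written out explicitly.

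Whatever the past, every incident edge is chosen with probability at least $p:=1/(a(q+1))$. Hence almost surely either all edges are crossed infinitely often, or $X(n)\to+\infty$, or $X(n)\to-\infty$. The law of the walk is invariant under $x\mapsto-x$, so statements about positive levels have counterparts for negative ones.

\subsection{Decomposition of the reinforced walk}\label{decomp}

The limit is identified by the following result of Chaumont and Doney \cite{CD} and Davis \cite{Davis99}; see also \cite{PW}.

\begin{assertion}\label{unique}
Let $\alpha<1$ and let $B$ be a Brownian motion with respect to some filtration. Then \eqref{bmpe} has a pathwise unique continuous adapted solution starting at zero, and this solution is a measurable function of $B$. In particular, its law depends on $\alpha$ only.
\end{assertion}

Let $c_k$ be the total weight, at time $k$, of the edges incident with $Z(k)$. Set
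$$
L^+(n):=\delta\sum_{x\geq0}D_x(n),\quad L^-(n):=-\delta\sum_{x<0}D_x(n),\quad V(n):=\sum_{k<n}\frac{a}{c_k}\ind_{\{X(k)=0\}},
$$
and define $M^\pm$ by
\begin{equation}\label{dec}
X^\pm(n)=M^\pm(n)-L^\pm(n)+V(n).
\end{equation}
Then $M^\pm$ are martingales with bounded increments. Indeed, $X^++L^+$ changes only when the walk crosses a horizontal edge with both ends in nonnegative levels. If the edge has weight $c\in\{1,a\}$, the change is $a/c$ for a step to the right and $-a/c$ for a step to the left, and the step has probability $c/c_k$. The two contributions to the conditional mean cancel when $X(k)>0$, and only the first is present when $X(k)=0$. The same reasoning applies to $M^-$. The difference
\begin{equation}\label{sellke}
M:=M^+-M^-=X+L^+-L^-
\end{equation}
is the martingale used in \cite{Sellke}.

\begin{lem}\label{clt}
If $R(n)/n\to0$ in probability, then $n^{-1/2}M([n\cdot])\Rightarrow\sigma B$.
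\end{lem}

This lemma is proved in the Appendix. Assume now that the walk is recurrent. In Section \ref{analysis} we show that $\rho$ exists, that the strong law for $(D_x)$ holds, and that
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{L^\pm(n)}{S^\pm(n)}=\rho\quad\text{a.s.}
\end{equation}
Let us deduce the rest of Theorem \ref{main} from \eqref{ratio}.

The submartingale $X^++L^+$ is bounded up to time $T_x$, so $x+\me L^+(T_x)\geq0$. Since $|L^+(T_x)|\leq\delta qx$, relation \eqref{ratio} yields $\rho\geq-1$.

Suppose that $\rho>-1$. By \eqref{sellke} and \eqref{ratio},
\begin{equation}\label{approx}
X=M-\rho(S^+-S^-)+e,\qquad e^*(n):=\max_{k\leq n}|e(k)|=o(R(n))\quad\text{a.s.}
\end{equation}
For any interval of times $I\subset[0,n]$ we claim that
\begin{equation}\label{oscill}
\min(1,1+\rho)\osc_I X\leq\osc_I M+2e^*(n),
\end{equation}
where $\osc_I$ is the maximum minus the minimum over $I$. Let $X$ attain its minimum over $I$ at time $i$ and its maximum at time $j$. By symmetry we may assume $i\leq j$. Then $S^-(j)=S^-(i)$ and $0\leq S^+(j)-S^+(i)\leq X(j)-X(i)$, so \eqref{approx} implies \eqref{oscill}.

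Taking $I=[0,n]$ and using Doob's inequality we see that $(n^{-1/2}R(n))$ is tight. Therefore $n^{-1/2}e^*(n)\to0$ in probability, and Lemma \ref{clt} applies. Now \eqref{oscill} shows that the pairs $\sigma^{-1}n^{-1/2}(X([n\cdot]),M([n\cdot]))$ form a tight sequence whose limit points $(W,B)$ are continuous. The variables $n^{-1/2}M([nt])$ are bounded in $L^2$ for each $t$. Hence $B$ is a martingale, and thus a Brownian motion, in the filtration generated by the pair. By \eqref{approx}, $W$ solves \eqref{bmpe} with $\alpha=-\rho$. Proposition \ref{unique} gives the asserted convergence.

Finally, let $\rho=-1$ and suppose that $(n^{-1/2}R(n))$ is tight. By \eqref{dec} and \eqref{ratio}, $M^\pm(n)\leq S^\pm(n)+L^\pm(n)=o(R(n))$. Thus the positive parts of the variables $n^{-1/2}M^\pm(n)$ tend to zero in probability. These variables are centred and bounded in $L^2$, so they tend to zero in $L^1$. This contradicts Lemma \ref{clt}.

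\subsection{Analysis of the processes $L^\pm$}\label{analysis}

A {\it configuration} $\omega$ consists of a position and a set of reinforced edges, and $\mmp_\omega$ is the law of the walk started from $\omega$. In the reference configuration $\omega_*$ the position is $(0,o)$. Its reinforced edges are those with both ends in negative levels, together with the edge from $(-1,o)$ to $(0,o)$. We write $\mmp_*$ for $\mmp_{\omega_*}$.

For $m\geq2$, an {\it $m$-wall} is a configuration with position $(0,o)$ which agrees with $\omega_*$ on all edges with both ends in levels $\geq-m$. (Walls of a different kind are used in \cite{Vervoort,KSS}.) We say that the walk {\it has an $m$-wall at $x$} if its configuration at time $T_x$, translated by $-x$, is an $m$-wall. There is $b_m>0$ such that, for $x\geq0$, on the event $\{T_x<\infty\}$,
\begin{equation}\label{makewall}
\mmp\{\text{the walk has an $m$-wall at }x+m+1\,|\,\cF_{T_x}\}\geq b_m.
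\end{equation}
Indeed, it suffices to follow a prescribed path of bounded length which stays in levels $x,\ldots,x+m$, covers all edges there and ends at $(x+m,o)$, and then to step to the right.

Let $\xi$ be the finite or infinite sequence of those steps of the walk, recorded as directed edges, which have both ends in nonnegative levels. Call an event {\it open} if it has the form ``some finite initial segment of $\xi$ belongs to a given family''. The next lemma, proved in the Appendix, says that a wall screens off the configuration behind it for the entire future.

\begin{lem}\label{wall}
There are numbers $\ve_m\to0$ such that $\mmp_\omega(E)\leq\mmp_*(E)+\ve_m$ for every $m$-wall $\omega$ and every open event $E$.
\end{lem}

\begin{lem}\label{zeroone}
Suppose that with positive probability the walk visits level $0$ infinitely often. Then it is recurrent, and so is the walk started from $\omega_*$.
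\end{lem}

\begin{proof}
Let $A$ be the event that all edges are crossed infinitely often, and let $N$ be the number of terms of $\xi$ which start at level $0$. For any initial configuration, $A=\{N=\infty\}$ up to a null set.

Suppose that $\pi:=1-\mmp_*(A)>0$, and choose $m$ with $\ve_m\leq\pi/2$. The events $\{N\geq k\}$ are open, so $\mmp_\omega(A)\leq1-\pi/2$ for every $m$-wall $\omega$. By \eqref{makewall}, $\mmp(A|\cF_{T_x})\leq1-b_m\pi/2$ on $\{T_x<\infty\}$. On $A$, however, all $T_x$ are finite and these conditional probabilities tend to one by L\'evy's zero-one law. Thus $\mmp(A)=0$, contrary to the assumption. We conclude that $\mmp_*(A)=1$.

Let $E_{k,y}$ be the open event that $\xi$ reaches level $y$ before $k$ of its terms have started at level $0$. It contains $\{X(n)\to+\infty,\ N<k\}$, and $\mmp_*(E_{k,y})\to0$ as $y\to\infty$. Hence $\mmp_\omega\{X(n)\to+\infty\}\leq\ve_m$ for every $m$-wall. Choosing $m$ with $\ve_m\leq1/2$ and repeating the preceding argument we get $\mmp\{X(n)\to+\infty\}=0$. By symmetry the walk is recurrent.
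\end{proof}

\begin{lem}\label{strong}
Suppose that the walk is recurrent. Then $d:=\lim_{x\to+\infty}\me D_x$ exists. Moreover, for each $\ve>0$ there are $c,C>0$ with the following property. For all $y\geq0$ and $N\in\mn$, with conditional probability at least $1-Ce^{-cN}$ given $\cF_{T_y}$,

\noindent {\rm (i)} at most $\ve N$ of the slabs $K_y,\ldots,K_{y+N-1}$ are incomplete at time $T_{y+N}$;

\noindent {\rm (ii)} $\big|\sum_{x=y}^{y+N-1}D_x(n)-dN\big|\leq\ve N$ for all $n\geq T_{y+N}$.
\end{lem}

\begin{proof}
Let $\Omega_0$ be the set of configurations which occur with positive probability at a time $T_y$, $y\geq0$, translated by $-y$. The walk started from any $\omega\in\Omega_0$ is recurrent, and by Lemma \ref{zeroone} so is the walk started from $\omega_*$. In both cases $\xi$ is infinite. Applying Lemma \ref{wall} to cylinder events we find that, for every $m$-wall $\omega\in\Omega_0$,
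\begin{equation}\label{tv}
|\mmp_\omega(E)-\mmp_*(E)|\leq\ve_m\quad\text{for all }E\in\sigma(\xi).
\end{equation}

Run two independent walks from $\omega,\omega'\in\Omega_0$. Let $z$ be the first positive multiple of $m+1$ at which both have an $m$-wall. By \eqref{makewall}, the probability that $z>x$ is at most $(1-b_m^2)^{[x/(m+1)]}$. On $\{z\leq x\}$, condition on the two paths up to their hitting times of level $z$. By \eqref{tv}, both conditional means of $D_x$ are within $2q\ve_m$ of the $\mmp_*$-mean of $D_{x-z}$. Therefore
$$
|\me_\omega D_x-\me_{\omega'}D_x|\leq4q\ve_m+2q(1-b_m^2)^{[x/(m+1)]}.
$$
As $m$ is arbitrary, the lengths of the intervals $[\inf_{\Omega_0}\me_\omega D_x,\sup_{\Omega_0}\me_\omega D_x]$ tend to zero. Conditioning on $\cF_{T_1}$ shows that these intervals decrease with $x$. So they shrink to a point $d$, and
\begin{equation}\label{unifmean}
\lim_{x\to\infty}\sup_{\omega\in\Omega_0}|\me_\omega D_x-d|=0.
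\end{equation}

Fix $\eta>0$ and choose $m$ with $\ve_m\leq\eta$. Next choose $x_0$ so large that $(1-b_m)^{[x_0/(m+1)]}\leq\eta$ and that the supremum in \eqref{unifmean} is at most $\eta$ for $x=x_0$. Finally, choose $w$ such that, with $\mmp_*$-probability at least $1-\eta$, the slabs $K_0,\ldots,K_{x_0}$ are complete at time $T_w$.

Let $\chi_x$ be the indicator that $K_x$ is incomplete at time $T_{x+w}$, and put $\widetilde D_x:=D_x(T_{x+w})$. Then
\begin{equation}\label{late}
|D_x(n)-\widetilde D_x|\leq q\chi_x,\quad n\geq T_{x+w}.
\end{equation}
For $x\geq x_0$, apply \eqref{tv} at the first $m$-wall in $(x-x_0,x]$, if there is one. This gives the first of the inequalities
$$
\me(\chi_x|\cF_{T_{x-x_0}})\leq3\eta,\qquad |\me(\widetilde D_x|\cF_{T_{x-x_0}})-d|\leq(3q+1)\eta,
$$
and the second follows from \eqref{late} and the choice of $x_0$.

Both $\chi_x$ and $\widetilde D_x$ are $\cF_{T_{x+w}}$-measurable. After subtraction of these conditional means they form bounded martingale differences along each residue class of $x$ modulo $x_0+w$. By the Azuma--Hoeffding inequality, with conditional probability at least $1-Ce^{-cN}$ given $\cF_{T_y}$,
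$$
\sum_{x=y+x_0}^{y+N-w}\chi_x\leq4\eta N,\qquad \bigg|\sum_{x=y+x_0}^{y+N-w}(\widetilde D_x-d)\bigg|\leq(3q+2)\eta N.
$$
On this event the number of slabs in (i) is at most $4\eta N+x_0+w$. By \eqref{late}, the left-hand side of (ii) is at most $(7q+2)\eta N+2q(x_0+w)$. It remains to take $\eta$ small in terms of $\ve$ and to enlarge $C$ so as to cover bounded $N$.
\end{proof}

Apply Lemma \ref{strong} with $y=0$ and use the Borel--Cantelli lemma. Letting $n\to\infty$ in (ii) gives the strong law for $(D_x)$ with $\rho=\delta d$. Taking $N=S^+(n)$ in (ii) gives \eqref{ratio} for $L^+$, and symmetry gives it for $L^-$. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{regimes}}\label{sec_regimes}

\subsection{Weak reinforcement}

Put $\theta:=\delta(q-2)^+<1$. For $x\geq0$ the first crossing between levels $x$ and $x+1$ is to the right. Hence $L^+\geq-\theta S^+$, and it suffices to check recurrence.

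Condition on $\cF_k$, where $X(k)>0$, and take $N>S^+(k)$. Let $\tau$ be the first time after $k$ at which $X\in\{0,N\}$. By \eqref{dec}, $X^++L^+$ is a bounded martingale between times $k$ and $\tau$. Thus
$$
(1-\theta)N\,\mmp\{X(\tau)=N|\cF_k\}\leq X(k)+L^+(k)+\theta\,\me\big(S^+(\tau)\ind_{\{X(\tau)=0\}}\big|\cF_k\big).
$$
The right-hand side is $o(N)$ by bounded convergence. So the walk returns to level $0$ almost surely, and (a) follows.

\subsection{Strong reinforcement}

Let $\tau_j$ be the time at which a fresh edge is crossed for the $j$th time, with $\tau_0:=0$. Let $A_j$ be the connected subgraph formed by the vertices visited and the edges crossed up to time $\tau_j$. Put $\cG_j:=\cF_{\tau_j}$ and $s_j:=S^+(\tau_j)$.

We need the comparison of exit probabilities from \cite{Vervoort,KSS}. Give the edges of $A_j$ conductance $a$. For every directed fresh edge with tail $u\in A_j$, join $u$ to a grounded vertex by an edge of conductance $1$. Let $v_j\geq0$ be the voltage of the unit current from $Z(\tau_j)$ to the ground. The current along an edge is the expected net number of crossings by the network walk, and its absolute value is at most one \cite[Chapter 2]{LP}. Consequently, given $\cG_j$, a directed fresh edge with tail $u\in A_j$ is the next one to be crossed with probability $v_j(u)$, and
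\begin{equation}\label{volt}
|v_j(u)-v_j(u')|\leq1/a\quad\text{for every edge }\{u,u'\}\text{ of }A_j.
\end{equation}
In particular, $p_j:=\mmp\{s_{j+1}>s_j|\cG_j\}$ is the sum of $v_j$ over the vertices of $A_j$ in level $s_j$.

We shall add up the errors in \eqref{volt} over the first $J$ fresh crossings, wherever they take place. This is affordable because $J\leq\kappa(R(\tau_J)+1)$, so that by symmetry
\begin{equation}\label{count}
s_J\leq J\leq\kappa(2\me s_J+1).
\end{equation}
For $w\in\mn$, let $N_w$ be the number of $x\in[0,s_J-w]$ such that $K_x$ is incomplete at time $T_{x+w}$.

\begin{lem}\label{fewlate}
$\displaystyle\limsup_{J\to\infty}\frac{\me N_w}{\me s_J}\leq\nu_w:=\frac{q\kappa}{w}+\frac{2q^2\kappa w}{a}$.
\end{lem}

\begin{proof}
Suppose that $0\leq x\leq s_j<x+w$ and that $K_x$ is incomplete at time $\tau_j$. Some vertex $u$ of $A_j$ in level $s_j$ has $v_j(u)\geq p_j/q$. Consider the component of $u$ in the restriction of $A_j$ to levels $x,\ldots,s_j$. It meets level $x$ and has at most $qw$ vertices. One of its vertices in level $x$ is incident with a fresh edge of $K_x$: otherwise it would contain the whole level, and $K_x$ would be complete. By \eqref{volt}, the next fresh edge to be crossed belongs to $K_x$ with conditional probability at least $p_j/q-qw/a$.

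Sum this bound over all such pairs $(x,j)$ with $j<J$ and take expectations. The slabs $K_0,\ldots,K_{s_J}$ have $\kappa(s_J+1)$ edges. Each $j$ occurs in at most $w$ pairs. Each $x$ counted by $N_w$ occurs in $w$ pairs with $s_{j+1}>s_j$. Hence
$$
\kappa(\me s_J+1)\geq\frac wq\,\me N_w-\frac{qw^2J}{a},
$$
and the claim follows from \eqref{count}.
\end{proof}

Let $U_j$ be the horizontal displacement of the $(j+1)$st fresh crossing if $s_j\geq w$ and both ends of that edge lie in levels $\geq s_j-w$. Otherwise put $U_j:=0$. A crossing which contributes to $L^+(\tau_J)$ but not to $\sum_{j<J}U_j$ takes place in one of $K_0,\ldots,K_{w-1}$ or in a slab counted by $N_w$. Thus
\begin{equation}\label{window}
\Big|\delta^{-1}L^+(\tau_J)-\sum_{j<J}U_j\Big|\leq q(N_w+w).
\end{equation}

Let $s_j\geq w$. On each horizontal line, the part of $A_j$ in levels $s_j-w,\ldots,s_j$ is a union of disjoint segments, possibly single vertices, of total length at most $w$. In $\me(U_j|\cG_j)$ the right end of a segment contributes its voltage. The left end contributes minus its voltage, unless it lies in level $s_j-w$. By \eqref{volt},
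\begin{equation}\label{segments}
\Big|\me(U_j|\cG_j)-\sum_{u\in A_j\cap(\{s_j-w\}\times\Gamma)}v_j(u)\Big|\leq\frac{qw}{a}.
\end{equation}

Call $j$ {\it good} if $s_j\geq w$ and $K_{s_j-w}$ is complete at time $\tau_j$, and {\it bad} otherwise. Observe that
\begin{equation}\label{bad}
\#\{s_j:\ j<J,\ j\text{ is bad}\}\leq N_w+w.
\end{equation}
For good $j$ the restriction of $A_j$ to levels $s_j-w,\ldots,s_j$ is connected and has at most $2qw$ vertices. So $v_j$ is everywhere on it within $2qw/a$ of its maximum $\bar v_j$ there. By \eqref{segments},
\begin{equation}\label{good}
|\me(U_j|\cG_j)-q\bar v_j|\leq\frac{3q^2w}{a}\quad\text{and}\quad p_j\leq q\bar v_j\qquad\text{for good }j.
\end{equation}

\noindent{\sc Proof of} (b). By \eqref{segments} and \eqref{good}, for every $j$,
$$
\me(U_j|\cG_j)\geq p_j\ind_{\{j\text{ is good}\}}-3q^2w/a.
$$
By \eqref{bad}, at least $s_J-N_w-w$ good indices $j<J$ satisfy $s_{j+1}>s_j$. Using \eqref{count}, \eqref{window} and Lemma \ref{fewlate} we obtain
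\begin{equation}\label{lower}
\liminf_{J\to\infty}\frac{\me L^+(\tau_J)}{\delta\,\me s_J}\geq1-(q+1)\nu_w-\frac{6q^2\kappa w}{a}\geq1-\frac{2q^2\kappa}{w}-\frac{10q^3\kappa w}{a}.
\end{equation}
For $w=8q^2\kappa$ and $a\geq320q^5\kappa^2$ the right-hand side is at least $1/2$.

Up to time $\tau_J$ we have $|X^++L^+|\leq aJ$. Optional stopping in \eqref{dec} therefore gives
$$
\me V(\tau_J)\geq\me L^+(\tau_J)\quad\text{and}\quad\me\big(V(\tau_J)-V(k\wedge\tau_J)\big|\cF_k\big)\leq2aJ.
$$
By \eqref{count} and \eqref{lower}, the first inequality implies $\me V(\tau_J)\geq cJ$ for large $J$. Since $V$ is predictable and nondecreasing, the second implies
$$
\me V(\tau_J)^2\leq2\,\me\sum_{k<\tau_J}\big(V(k+1)-V(k)\big)\big(V(\tau_J)-V(k)\big)\leq2(2aJ)^2.
$$
By the Paley--Zygmund inequality, $V$ is unbounded with positive probability. Lemma \ref{zeroone} shows that the walk is recurrent. Now \eqref{ratio}, \eqref{count} and bounded convergence yield
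\begin{equation}\label{meanratio}
\lim_{J\to\infty}\me L^+(\tau_J)/\me s_J=\rho,
\end{equation}
and so $\rho\geq\delta/2$.

\medskip
\noindent{\sc Proof of} (c). For a finite vertex set $A$ with rightmost level $s\leq t$, let $F_t(A)$ be the expected first-passage time from $A$ to level $t$. Then $F_t(A)\leq t-s$. Moreover, $F_t(A)$ differs by at most $|E(\Gamma)|$ from the expected first-passage time from level $s$ to level $t$. If $s<t$, the lack of memory of the exponential distribution gives
\begin{equation}\label{eden}
\sum_{(u,z)}\big(F_t(A)-F_t(A\cup\{z\})\big)=1,
\end{equation}
where the sum is over directed edges with $u\in A$ and $z\notin A$. All its terms are nonnegative.

Fix $m\in\mn$. Let $t_j$ be the least multiple of $m$ exceeding $s_j$, and put $\varphi_j:=F_{t_j}(A_j)-F_{t_j}(A_{j+1})\geq0$. The sum of $\varphi_j$ over all $j$ with a given value of $t_j$ telescopes. It is at most $m$, and it differs from $\mu m$ by at most $\eta_mm$, where the numbers $\eta_m\to0$ do not depend on $\delta$. Hence
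\begin{equation}\label{clock}
\Big|\sum_{j<J}\varphi_j-\mu s_J\Big|\leq\eta_ms_J+m.
\end{equation}

If $j$ is good, then $A_j$ contains the whole level $s_j-w$. So only edges with tails in levels $\geq s_j-w$ contribute to \eqref{eden} for $A=A_j$, and $|\me(\varphi_j|\cG_j)-\bar v_j|\leq2qw/a$. Together with \eqref{good} this gives
\begin{equation}\label{match}
|\me(U_j-q\varphi_j|\cG_j)|\leq5q^2w/a\quad\text{for good }j.
\end{equation}
For the bad indices $j<J$, \eqref{bad} yields
\begin{equation}\label{badsum}
\sum_{\text{bad }j}\varphi_j\leq m(N_w+w),\qquad\sum_{\text{bad }j}|U_j|\leq q(m+1)(N_w+w)+qN_m.
\end{equation}
In the second bound, the first term accounts for crossings in slabs $K_x$ with $x\geq s_j-m$. All the other crossings take place in slabs counted by $N_m$.

Let $\delta$ satisfy the assumption of (b). Combine \eqref{window} with \eqref{clock}--\eqref{badsum}, divide by $\me s_J$ and let $J\to\infty$. By \eqref{count}, \eqref{meanratio} and Lemma \ref{fewlate},
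$$
|\rho/\delta-q\mu|\leq q\eta_m+q\nu_m+2q(m+1)\nu_w+10q^2\kappa w/a.
$$
Letting first $\delta\to\infty$, then $w\to\infty$, and then $m\to\infty$ proves that $\rho/\delta\to q\mu$.

Expected passage times between levels are superadditive, so $2\mu$ is at least the expected passage time from level $0$ to level $2$. That passage time is at least the sum of two minima of $q$ standard exponential variables, and this sum has mean $2/q$. The inequality is strict when the two minima are attained on different lines, which has positive probability if $q\geq2$. For $q=1$ we have $\mu=1$. This proves Theorem \ref{regimes}.

\section{Proof of Theorem \ref{shape}}\label{sec_shape}

We use the following estimates, which are derived from \eqref{dec} and Lemma \ref{strong} in the Appendix.

\begin{lem}\label{tails}
Suppose that the walk is recurrent. For each $\ve>0$ there is $C$ such that, for all $y\geq0$ and $r\in\mn$,
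\begin{align}
\mmp\{K_y\text{ is incomplete at time }T_{y+r}\,|\,\cF_{T_y}\}&\leq Cr^{-1-\rho+\ve},\label{up}\\
\mmp\{X(n)>y\text{ for all }T_y<n\leq T_{y+r}\,|\,\cF_{T_y}\}&\geq C^{-1}r^{-1-\rho-\ve}.\label{down}
\end{align}
\end{lem}

Since $H\leq R$, the upper bound in Theorem \ref{shape} needs a proof only when $\rho>0$. Let $1/(1+\rho)<\gamma<1$. By \eqref{up} and the Borel--Cantelli lemma, almost surely $K_y$ is complete at time $T_{y+\lceil y^\gamma\rceil}$ for all large $y$. The finitely many remaining slabs are eventually completed, by recurrence. The same holds on the negative side. Hence $H(n)=O(R(n)^\gamma)$ almost surely.

For the lower bound fix $\ve>0$, let $r$ be large, and put $N:=\lceil r^{1+\rho^++3\ve}\rceil$. We perform a sequence of trials. The first starts when $R$ reaches $N$. After a failed trial, the next one starts at the next increase of $R$. A trial which starts at a new maximum $y$ succeeds if the walk reaches level $y+r$ before it is again in a level $\leq y$, and fails at the latter time otherwise. Trials at new minima are defined symmetrically.

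By \eqref{down}, the expected number of trials up to the first success is at most $Cr^{1+\rho+\ve}$. Until a trial fails, the vertical edges of its starting level are fresh, and such edges exist because $q\geq2$. So by \eqref{up} the conditional mean increase of $R$ due to one trial, including the step which starts the next one, is at most
$$
1+C\sum_{s=1}^rs^{-1-\rho+\ve}\leq C'r^{\rho^-+\ve}.
$$
If $n_r$ is the time of the first success, it follows that $\me(R(n_r)-N)\leq C''r^{1+\rho^++2\ve}$. Thus $\mmp\{R(n_r)\leq2N\}\to1$ as $r\to\infty$, and almost surely $R(n_r)\leq2N$ for infinitely many $r$.

At time $n_r$ there is a level with fresh vertical edges at distance $r$ from one end of the range and at distance at least $N\geq r$ from the other. Therefore $H(n_r)\geq r$. The upper limit in Theorem \ref{shape} is thus at least $1/(1+\rho^++3\ve)$, and $\ve$ is arbitrary.

\section{Appendix}

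Call a time $k$ {\it exceptional} if $Z(k)$ is incident with a fresh edge. At an exceptional time a fresh edge is crossed with conditional probability at least $p$. At any other time the step is that of a simple random walk.

\begin{proof}[Proof of Lemma \ref{clt}]
At most $\kappa(R(n)+1)$ edges are crossed by time $n$. Hence the expected number of exceptional times $k<n$ is at most $p^{-1}\kappa(\me R(n)+1)$, which is $o(n)$ because $R(n)\leq n$. At a time $k$ which is not exceptional, the conditional variance of $M(k+1)-M(k)$ equals $f(Y(k))$, where $f(y):=2/(2+\deg_\Gamma y)$.

Let $P$ be the transition matrix of the $\Gamma$-coordinate of the simple random walk on the cylinder. It is irreducible, with stationary distribution $(2+\deg_\Gamma y)/(2\kappa)$. The mean of $f$ under this distribution is $q/\kappa=\sigma^2$, so $f-\sigma^2=g-Pg$ for some function $g$ on $\Gamma$. Consequently, $\sum_{k<n}(f(Y(k))-\sigma^2)$ is the sum of three terms: $g(Y(0))-g(Y(n))$, a martingale with bounded increments, and a term bounded by a constant times the number of exceptional times before $n$. It follows that $\langle M\rangle_n/n\to\sigma^2$ in probability. Since $M$ has bounded increments, the functional central limit theorem for martingales applies.
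\end{proof}

\begin{proof}[Proof of Lemma \ref{wall}]
We change the transition rule one step at a time, as in Lindeberg's method.

For the simple random walk on the cylinder, the $\Gamma$-coordinates at the hitting times of successive levels form a Markov chain with a strictly positive transition matrix. Hence there are $C$ and $\theta<1$ with the following property. For $r\geq2$, the hitting distributions of level $-1$ from any two vertices in levels $\leq-r+1$ are within $C\theta^r$ in total variation.

Fix an $m$-wall $\omega$. Let $\mmp^{(n)}$ be the law of the walk started from $\omega$ which obeys the reinforced rule with one modification: after its first $n$ steps, every step from a level $\leq-m$ is chosen uniformly. Under $\mmp^{(0)}$ the path has law $\mmp_*$.

The laws $\mmp^{(n)}$ and $\mmp^{(n+1)}$ both agree with $\mmp_\omega$ on $\cF_n$. Their transition rules differ only at step $n+1$, and only if $n$ is exceptional and $X(n)=-r$ for some $r\geq m$. In that case, under either law, this step ends in a level $\leq-r+1$. The walk then moves as a simple random walk until it is in level $-1$. During the step and the subsequent journey no term is added to $\xi$, and no edge with both ends in levels $\geq-m$ changes its weight. The weights of the other edges are never used again. So, given $\cF_n$ and the vertex at which level $-1$ is hit, $\xi$ has the same distribution under the two laws. Therefore
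$$
|\mmp^{(n+1)}(E)-\mmp^{(n)}(E)|\leq\sum_{r\geq m}C\theta^r\,\mmp_\omega\{X(n)=-r,\ n\text{ is exceptional}\}.
$$

A level is incident with $\kappa+q$ edges. The expected total number of exceptional times spent in it is thus at most $(\kappa+q)/p$. Summing over $n$ we get
$$
\sup_n|\mmp^{(n)}(E)-\mmp_*(E)|\leq\frac{C(\kappa+q)\theta^m}{p(1-\theta)}=:\ve_m.
$$
Finally, an open event $E$ is the increasing union of the events $E_n\in\cF_n$ that a suitable initial segment of $\xi$ has appeared by time $n$. Since $\mmp_\omega(E_n)=\mmp^{(n)}(E_n)\leq\mmp^{(n)}(E)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tails}]
We condition on $\cF_{T_y}$ and rename level $y$ as level $0$. All estimates below are uniform in $y$ and in the past. Fix a small $\eta>0$. The constants in $O(\cdot)$ depend only on $\Gamma$ and $\delta$.

Let $r_0\geq4\eta^{-2}$ be an integer which is large in terms of $\eta$, and put $r_{i+1}:=\lceil(1+\eta)r_i\rceil$. Let $E_i$ be the event that at time $T_{r_i}$ at most $\eta^2r_i$ of the slabs $K_0,\ldots,K_{r_i-1}$ are incomplete. Let $Q_i$ be the event that the walk visits level $0$ between times $T_{r_i}$ and $T_{r_{i+1}}$. We claim that, on $E_i$,
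\begin{align}
\mmp(Q_i|\cF_{T_{r_i}})&=(1+\rho)\eta+O(\eta^2),\label{stage1}\\
\mmp\big(Q_i\cap\{K_0\text{ is incomplete at time }T_{r_{i+1}}\}\big|\cF_{T_{r_i}}\big)&=O(\eta^2).\label{stage2}
\end{align}

\noindent{\sc Proof of \eqref{stage1}.} Consider the increment of the martingale \eqref{sellke} from time $T_{r_i}$ until $X$ hits $0$ or $r_{i+1}$. The martingale is bounded on this time interval, so the increment has conditional mean zero. On $E_i$, fresh edges in $K_0,\ldots,K_{r_i-1}$ contribute at most $\delta q\eta^2r_i$ in absolute value. On $Q_i$ the increment equals $-r_i(1+O(\eta))$.

Off $Q_i$, apply Lemma \ref{strong}(ii) with $\ve=\eta$ to the levels $r_i,\ldots,r_{i+1}-1$. It shows that the increment equals $r_i((1+\rho)\eta+O(\eta^2))$, except on an event of conditional probability at most $\eta^2$, on which it is $O(r_i)$. Equating the mean to zero gives \eqref{stage1}.

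\medskip
\noindent{\sc Proof of \eqref{stage2}.} Suppose that $E_i$ holds and that the walk steps from level $0$ to level $1$ at some time after $T_{r_i}$. By optional stopping, it then reaches level $r_i$ before level $0$ with conditional probability at most $r_i^{-1}+\delta q\eta^2=O(\eta^2)$.

After each visit to level $0$, the slab $K_0$ is completed within a bounded number of steps with probability bounded away from zero. So the expected number of steps from level $0$ to level $1$ made while $K_0$ is incomplete is $O(1)$. On the event in \eqref{stage2}, one of these steps starts an excursion which reaches level $r_i$. This proves \eqref{stage2}.

\medskip
\noindent{\sc Proof of \eqref{up}.} It suffices to consider large $r$. Take $r_0:=\lceil\log^2r\rceil$ and let $k$ be the largest index with $r_k\leq r$. By \eqref{stage1}, \eqref{stage2} and successive conditioning, the probability that $K_0$ is incomplete at time $T_{r_k}$ is at most
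$$
\big(1-(1+\rho)\eta+O(\eta^2)\big)^k+\sum_{i<k}\mmp(E_i^c).
$$
Since $\log(r_{i+1}/r_i)=\eta+O(\eta^2)$, the first term is at most $C(r/r_0)^{-1-\rho+O(\eta)}$. By Lemma \ref{strong}(i), the sum decays faster than any power of $r$. Choosing $\eta$ small in terms of $\ve$ we obtain \eqref{up}.

\medskip
\noindent{\sc Proof of \eqref{down}.} Now $r_0$ is a large constant. With probability bounded below in terms of $r_0$, the walk steps to level $1$ and then, without returning to level $0$, crosses all edges with both ends in levels $1,\ldots,r_0-1$ and goes to level $r_0$ for the first time. Condition on such a path. At time $T_{r_0}$ at most two of the slabs $K_0,\ldots,K_{r_0-1}$ are incomplete.

If $r_i-r_0\leq\eta^2r_i/2$, then $E_i$ holds surely. Otherwise apply Lemma \ref{strong}(i), with $\eta^2/2$ in place of $\ve$, to the levels $r_0,\ldots,r_i-1$. In both cases the conditional probability of $E_i^c$ is at most $Ce^{-cr_i}$, where $c$ and $C$ depend on $\eta$ but not on $r_0$.

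Let $\pi_i$ be the conditional probability of not returning to level $0$ before time $T_{r_i}$, so that $\pi_0=1$. By \eqref{stage1} there is a number $\theta=1-(1+\rho)\eta+O(\eta^2)\in(0,1)$ such that $\pi_{i+1}\geq\theta(\pi_i-Ce^{-cr_i})$. Hence, if $r_0$ is large enough,
$$
\pi_k\geq\theta^k\Big(1-C\sum_{i\geq0}\theta^{-i}e^{-cr_i}\Big)\geq\theta^k/2\quad\text{for all }k.
$$
Taking the least $k$ with $r_k\geq r$, and $\eta$ small in terms of $\ve$, we obtain \eqref{down}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CD} L. Chaumont and R.~A. Doney, Pathwise uniqueness for perturbed versions of Brownian motion and reflected Brownian motion. {\it Probab. Theory Related Fields} {\bf 113} (1999), 519--534.

\bibitem{Davis90} B. Davis, Reinforced random walk. {\it Probab. Theory Related Fields} {\bf 84} (1990), 203--229.

\bibitem{Davis96} B. Davis, Weak limits of perturbed random walks and the equation $Y_t=B_t+\alpha\sup\{Y_s:s\leq t\}+\beta\inf\{Y_s:s\leq t\}$. {\it Ann. Probab.} {\bf 24} (1996), 2007--2023.

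\bibitem{Davis99} B. Davis, Brownian motion and random walk perturbed at extrema. {\it Probab. Theory Related Fields} {\bf 113} (1999), 501--518.

\bibitem{Dolgopyat} D. Dolgopyat, Central limit theorem for excited random walk in the recurrent regime. {\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 8} (2011), 259--268.

\bibitem{DK} D. Dolgopyat and E. Kosygina, Scaling limits of recurrent excited random walks on integers. {\it Electron. Commun. Probab.} {\bf 17} (2012), no.~35.

\bibitem{EK} D. Elboim and G. Kozma, Once-reinforced random walk in high dimensions. Preprint (2026), arXiv:2601.17972.

\bibitem{IP} A. Iksanov and A. Pilipenko, A functional limit theorem for locally perturbed random walks. {\it Probab. Math. Statist.} {\bf 36} (2016), 353--368.

\bibitem{KSS} D. Kious, B. Schapira and A. Singh, Once reinforced random walk on $\mz\times\Gamma$. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 57} (2021), 2219--2242; arXiv:1807.07167.

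\bibitem{KMP} E. Kosygina, T. Mountford and J. Peterson, Convergence and nonconvergence of scaled self-interacting random walks to Brownian motion perturbed at extrema. {\it Ann. Probab.} {\bf 51} (2023), 1684--1728.

\bibitem{LP} R. Lyons and Y. Peres, {\it Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{PW} M. Perman and W. Werner, Perturbed Brownian motions. {\it Probab. Theory Related Fields} {\bf 108} (1997), 357--383.

\bibitem{Sellke} T. Sellke, Recurrence of reinforced random walk on a ladder. {\it Electron. J. Probab.} {\bf 11} (2006), 301--310.

\bibitem{Vervoort} M. Vervoort, Reinforced random walks. Unpublished manuscript (2002).

\end{thebibliography}

\end{document}
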